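\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=22truemm,right=22truemm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ec}{E_{\mathrm{crit}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short construction of minimal mass blow-up solutions]{A short construction of minimal mass blow-up solutions for nonlinear Schr\"odinger equations with an inverse potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
\[
i\partial_tu+\Delta u+|u|^{\frac4N}u+\frac{1}{|x|^{2\sigma}}u=0
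\]
in $\R^N$, with $0<\sigma<\min\{N/2,1\}$. Matsui proved that every energy level contains a radial solution which has the mass of the ground state, blows up at the rate $|t|^{-1/(1+\sigma)}$, and approaches a blow-up profile in the virial space. We give a short proof of this theorem for all $N$ and $\sigma$. The scale and the quadratic phase are not modulated. They are fixed in advance by an ordinary differential equation, and the remainder is controlled by a single Gronwall inequality.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u+|u|^{\frac4N}u+\frac{1}{|x|^{2\sigma}}u=0\quad\text{in }\R^N,\qquad N\ge1,\quad 0<\sigma<\min\Bigl\{\frac N2,1\Bigr\}.
\end{equation}
Its Cauchy problem is locally well-posed in $H^1$. The flow preserves the $L^2$-norm and the energy
\[
E(u):=\Ec(u)-\frac12\bigl\||x|^{-\sigma}u\bigr\|_2^2,\qquad
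\Ec(u):=\frac12\|\nabla u\|_2^2-\frac{1}{2+\frac4N}\|u\|_{2+\frac4N}^{2+\frac4N}.
\]

\subsection{Critical problem}
Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{1+4/N}$; it is unique by \cite{K}. Weinstein's sharp Gagliardo--Nirenberg inequality \cite{W83} reads
\[
\Ec(u)\ge\frac12\|\nabla u\|_2^2\Bigl(1-\bigl(\|u\|_2/\|Q\|_2\bigr)^{\frac4N}\Bigr),
\]
and $\Ec(Q)=0$. Hence $H^1$ solutions with $\|u\|_2<\|Q\|_2$ are global, both for \eqref{NLS} and for the equation without potential. For the latter, the pseudo-conformal symmetry turns $e^{it}Q$ into a solution of mass $\|Q\|_2$ that blows up at the rate $|t|^{-1}$. Merle \cite{M93} showed that this is the only finite time blow-up at that mass, up to symmetries. The potential in \eqref{NLS} destroys the pseudo-conformal symmetry and changes the rate.

\subsection{Main results}
Let $\Sigma:=\{u\in H^1(\R^N):|x|u\in L^2(\R^N)\}$ be the virial space, and put
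\[
a_*:=\frac{2\||x|^{-\sigma}Q\|_2}{\||x|Q\|_2},\qquad C_1:=\bigl((1+\sigma)a_*\bigr)^{\frac1{1+\sigma}},\qquad C_2:=a_*C_1^{1-\sigma}.
\]

\begin{theorem}[Minimal mass blow-up]\label{main}
Let $E_0\in\R$ and $k>0$. There exist $t_0<0$ and a radial solution $u\in C([t_0,0),\Sigma)$ of \eqref{NLS} with $\|u\|_2=\|Q\|_2$ and $E(u)=E_0$ which blows up at $t=0$. Moreover, there are real $C^1$ functions $\lambda>0$, $b$, $\gamma$ and a profile $P(t)$ such that, as $t\nearrow0$,
\[
\Bigl\|u(t)-\frac{1}{\lambda(t)^{\frac N2}}P\Bigl(t,\frac{x}{\lambda(t)}\Bigr)e^{-i\frac{b(t)}4\frac{|x|^2}{\lambda(t)^2}+i\gamma(t)}\Bigr\|_\Sigma=O(|t|^k),\qquad \|P(t)-Q\|_\Sigma\to0,
\]
\[
\lambda(t)=C_1|t|^{\frac1{1+\sigma}}(1+o(1)),\qquad b(t)=C_2|t|^{\frac{1-\sigma}{1+\sigma}}(1+o(1)),\qquad \gamma(t)^{-1}=O\bigl(|t|^{\frac{1-\sigma}{1+\sigma}}\bigr).
\]
The profile is a polynomial in $b(t)$ and $\lambda(t)^{1-\sigma}$ whose coefficients are fixed, exponentially decaying functions.
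\end{theorem}

This is the main theorem of Matsui \cite[Theorem 1.1]{Ma}, with the constants and the rate of convergence written out. Our contribution is the proof.

\subsection{Outline of proof}
Section \ref{sec:prelim} lists the standard facts on $Q$ and on the Cauchy problem that we use.

In Section \ref{sec:profile} (with Appendix \ref{sec:app}) we build a profile $P$ that solves the rescaled equation up to an arbitrary order $K$. In Section \ref{sec:law} we define $\lambda$ and $b$ by an ordinary differential equation in the rescaled time $s$. In the resulting frame, \eqref{NLS} becomes the critical equation with a potential of size $s^{-2}$ whose time derivative has size $s^{-3}$.

In Sections \ref{sec:uniform}--\ref{sec:boot} we compare $P$ with the exact solution that equals $P$ at a late time. After removal of a phase, the energy of the remainder $\eps$ controls $\im\eps$, though not $\re\eps$. However, the time derivative of the weighted mass of $\eps$ is bounded, to leading order, by $\|\eps\|_\Sigma\|\im\eps\|_{H^1}$. So all of $\eps$ is controlled at the cost of one power of $s$. Since the potential varies only at the rate $s^{-3}$, this cost is affordable. We obtain a Gronwall inequality with coefficient $M/s$, where $M$ does not depend on $K$, and then we take $K$ large.

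In Section \ref{sec:proof} we pass to the limit and reach the energy $E_0$ by the intermediate value theorem.

\subsection{Previous results}
For linear, quadratic and inverse-square potentials, minimal mass blow-up solutions are given by explicit formulas \cite{CN,C,CG}. For general regular potentials the pseudo-conformal rate persists.

\begin{theorem}[Banica, Carles and Duyckaerts \cite{BCD}]
Let $N\le2$, and replace $|x|^{-2\sigma}$ in \eqref{NLS} by a real $C^2$ potential that is bounded together with its derivatives of order at most two. Then some solution of mass $\|Q\|_2$ blows up at the rate $|t|^{-1}$.
\end{theorem}

Matsui \cite{Ma2} extended this to all dimensions and to more general potentials. A different rate was found for a double power nonlinearity, by the method of Rapha\"el and Szeftel \cite{RS}.

\begin{theorem}[Le Coz, Martel and Rapha\"el \cite{LMR}]
Let $N\le3$ and $1<q<1+\frac4N$, and replace $|x|^{-2\sigma}u$ in \eqref{NLS} by $|u|^{q-1}u$. Then every energy level contains a radial solution of mass $\|Q\|_2$ that blows up at the rate $|t|^{-4/(4+N(q-1))}$.
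\end{theorem}

The proof in \cite{Ma} adapts that of \cite{LMR}. The same scheme was later applied to other singular perturbations; see for instance \cite{Ma3,TX}. These two theorems are quoted for context only.

\subsection{Comments regarding the main results}
The argument differs from that of \cite{Ma} in four ways.
\begin{enumerate}
\item Only the phase is adjusted, and it is given by a formula. There is no decomposition by the implicit function theorem, and there are no modulation equations or bootstrap estimates for $\lambda$ and $b$. All approximating solutions live in the same frame, so their limit need not be decomposed again.
\item The error of the profile is needed only in a weighted $H^{-1}$ norm. We therefore need no pointwise bounds on derivatives of the coefficients of $P$, and no analysis of their vanishing at the origin as in \cite[Appendix B]{Ma}.
\item The solvability conditions for $P$ follow at all orders from one mass identity.
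\item The energy is prescribed by shooting, so the time derivative of the energy of the profile is never computed.
\end{enumerate}

Several ideas are borrowed. The form of the profile, including the term $\theta|y|^2/4$, and the leading-order law for $(\lambda,b)$ come from \cite{LMR,Ma}. Solving backwards from late times and using compactness goes back to Merle \cite{M90}. That a very small error can beat the polynomial growth of the linearised flow \cite{W85} is the principle of Bourgain and Wang \cite{BW}; see also \cite[Section 2]{BCD}, where it is used without modulation for very flat potentials, and \cite{MRS}. Adding $s^{-2}\||y|\eps\|_2^2$ to the energy is Matsui's device \cite{Ma2,Ma}. The computation in Lemma \ref{dG} is of the relative energy type familiar from \cite{D}.

\subsection{Notations}
We write
\[
p:=1+\tfrac4N\in(1,5],\qquad f(z):=|z|^{p-1}z,\qquad F(z):=\tfrac{1}{p+1}|z|^{p+1},\qquad V(y):=|y|^{-2\sigma}.
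\]
For $z,\zeta\in\C$ we put $z\cdot\zeta:=\re(z\bar\zeta)$, and $df$ is the real differential of $f$. The real $L^2$ product $\ip uv:=\re\int u\bar v$ also denotes the duality between $\Sigma^*$ and $\Sigma$. We set $\|w\|_\Sigma^2:=\|w\|_{H^1}^2+\||y|w\|_2^2$ and
\[
D(w):=\im\int\bar w\,y\cdot\nabla w,\qquad\Lambda:=\tfrac N2+y\cdot\nabla,\qquad L_+:=-\Delta+1-pQ^{p-1},\qquad L_-:=-\Delta+1-Q^{p-1}.
\]
A subscript $s$ denotes differentiation in $s$. From Section \ref{sec:prelim} on, the constants in $\lesssim$, $\approx$ and $O(\cdot)$, and those called $c$ or $C$, \emph{depend only on $N$ and $\sigma$}. Any further dependence is shown by a subscript.

\section{Preliminaries}\label{sec:prelim}
We have $V\in L^q+L^\infty$ for some $q>\max\{1,N/2\}$. The inequalities of H\"older and Sobolev give
\begin{equation}\label{form}
\int V|w|^2\lesssim\|w\|_{H^1}^2,\qquad\int(1+|y|^2)(1+V)e^{-|y|/2}|w|\lesssim\|w\|_{H^1}.
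\end{equation}
We also use $H^1\subset L^2\cap L^{p+1}$ without comment. The next two propositions are classical.

\begin{proposition}[Ground state; \cite{GNN,W85,K,CGNT}]\label{GS}
The function $Q$ is smooth, its derivatives decay exponentially, and $Q\approx(1+|y|)^{-\frac{N-1}2}e^{-|y|}$. On real radial $H^1$ functions, $L_+$ is injective and the kernel of $L_-$ is $\R Q$. For real $h\in H^1$ with $\ip hQ=0$,
\begin{equation}\label{pos}
\ip{L_+h}h\ge0,\qquad\ip{L_-h}h\gtrsim\|h\|_{H^1}^2.
\end{equation}
\end{proposition}

Scaling and integration by parts give
\begin{equation}\label{alg}
L_+\Lambda Q=-2Q,\qquad\ip{|y|^2Q}{\Lambda Q}=-\||y|Q\|_2^2,\qquad\ip{VQ}{\Lambda Q}=\sigma\int VQ^2.
\end{equation}

\begin{proposition}[Cauchy problem; {\cite[Sections 4.2, 4.3 and 6.5]{Caz}}]\label{CP}
Each initial value in $H^1$ generates a maximal solution $u\in C(I,H^1)\cap C^1(I,H^{-1})$ of \eqref{NLS}. It conserves mass and energy, and $\|\nabla u\|_2\to\infty$ at any finite endpoint of $I$. Uniqueness holds among solutions that are locally in time in $L^\infty H^1\cap W^{1,\infty}H^{-1}$. If the initial value is in $\Sigma$, then $u\in C(I,\Sigma)$ and
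\begin{equation}\label{virial}
\frac d{dt}\||x|u\|_2^2=4D(u),\qquad\frac d{dt}D(u)=4E(u)+2(1-\sigma)\int V|u|^2.
\end{equation}
\end{proposition}

\begin{lemma}[Estimates for $f$]
Let $g$ be $df$ or $|\cdot|^{p-1}$. For $z,\zeta\in\C$,
\begin{align}
|g(z+\zeta)-g(z)|&\lesssim|z|^{p-2}|\zeta|+\mathbf 1_{p>2}|\zeta|^{p-1}&&\text{if }z\ne0,\label{f1}\\
|g(z+\zeta)-g(z)|&\lesssim|\zeta|^{1/N}+|\zeta|^{p-1}&&\text{if }|z|\lesssim1.\label{f2}
\end{align}
\end{lemma}

\begin{proof}
The function $g$ is homogeneous of degree $p-1$ and smooth away from $0$. So the left side is $\lesssim|z|^{p-2}|\zeta|$ when $|\zeta|\le|z|/2$, and $\lesssim|\zeta|^{p-1}$ otherwise. For $p>2$ this gives both claims. For $p\le2$ it shows that both bounds hold for all $\zeta$, which again gives both claims.
\end{proof}

\section{Construction of a blow-up profile}\label{sec:profile}
Let $\mathcal A$ be the algebra of radial functions $g:\R^N\to\C$ such that $e^{-\delta|y|}g\in L^\infty$ for every $\delta>0$. Put
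\[
\mathcal Z:=(1+V)Q\mathcal A,\qquad\mathcal Y:=\{h\in H^1\cap Q\mathcal A:\Delta h\in\mathcal Z\}.
\]
Then $Q\in\mathcal Y\subset\Sigma$, and $\mathcal Z\subset H^{-1}$ by \eqref{form}. The following lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{solve}
Let $g\in\mathcal Z$ be real. Then $L_+h=g$ has a real solution $h\in\mathcal Y$. If $\ip gQ=0$, then $L_-h=g$ has a real solution $h\in\mathcal Y$ with $\ip hQ=0$.
\end{lemma}

We work with polynomials in two real variables $(b,\nu)$, where $\nu$ will be $\lambda^{1-\sigma}$, and we write $r:=|b|+|\nu|$. To a real polynomial $\theta$ and a polynomial $P$ with coefficients in $\mathcal Y$ we associate
\begin{gather*}
X:=(\theta-b^2)\partial_b-(1-\sigma)b\nu\,\partial_\nu,\qquad W:=\nu^2V+\frac\theta4|y|^2,\qquad Z:=\frac PQ-1,\\
\Psi:=iXP+\Delta P-P+f(P)+WP,\qquad m:=\|P\|_2^2-\|Q\|_2^2.
\end{gather*}

\begin{proposition}\label{profile}
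Let $K\ge4$ be an integer. There are polynomials
\[
P=Q+\sum_{n=2}^KP_n,\qquad\theta=\sum_{n=2}^K\theta_n,
\]
with $P_n$ and $\theta_n$ homogeneous of degree $n$ and with coefficients in $\mathcal Y$ and $\R$ respectively, such that:
\begin{enumerate}
\item[(i)] $\theta_2=\sigma a_*^2\nu^2$, and $P_2=\nu^2h$ with $h$ independent of $K$;
\item[(ii)] $\ip{\im P}Q=0$, and the polynomial $m$ has no terms of degree $\le K$;
\item[(iii)] for $r\le1$,
\begin{equation}\label{Psi}
|\Psi|+r|\nabla_{b,\nu}\Psi|\le C_Kr^{K+1}(1+V)e^{-|y|/2}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T(\zeta)$ be the Taylor polynomial of degree $K$, in $\re\zeta$ and $\im\zeta$, of $f(1+\zeta)$ at $\zeta=0$. The remainder $\rho(\zeta):=f(1+\zeta)-T(\zeta)$ is $C^1$ on $\C$ and satisfies
\[
|\rho(\zeta)|\le C_K|\zeta|^{K+1},\qquad|d\rho(\zeta)|\le C_K|\zeta|^K\qquad\text{for all }\zeta\in\C.
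\]
This follows from Taylor's theorem if $|\zeta|\le\frac12$, and from $p\le K+1$ otherwise.

For any pair $(P,\theta)$ of the stated form we have $f(P)=Q^pT(Z)+Q^p\rho(Z)$. Hence
\[
\Psi=\tilde\Psi+Q^p\rho(Z),
\]
where $\tilde\Psi$ is a polynomial with coefficients in $\mathcal Z$. The coefficients of $Z$ lie in $\mathcal A$, so $Q^p\rho(Z)$ obeys the bound \eqref{Psi}. It therefore suffices to remove the terms of degree $\le K$ from $\tilde\Psi$ and $m$.

We do so inductively, starting from $(P,\theta)=(Q,0)$, for which $\tilde\Psi=\nu^2VQ$ and $m=0$. Let $2\le n\le K$. Suppose that $\tilde\Psi$ and $m$ have no terms of degree $<n$, and call their parts of degree $n$ respectively $\Psi_n$ and $m_n$. Since $\ip{\Delta P-P+f(P)+WP}{iP}=0$, we have the mass identity
\[
Xm=2\ip{iXP}{iP}=2\ip\Psi{iP}.
\]
The operator $X$ raises degrees, so the left side is $O_K(r^{n+1})$. The right side is $2\ip{\Psi_n}{iQ}+O_K(r^{n+1})$. Thus every coefficient of $\im\Psi_n$ is orthogonal to $Q$. Using Lemma \ref{solve} coefficient by coefficient, we define $\theta_n$ and $P_n$ by
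\[
\frac{\theta_n}4\||y|Q\|_2^2=\ip{\Psi_n}{\Lambda Q}-m_n,\qquad L_+\re P_n=\re\Psi_n+\frac{\theta_n}4|y|^2Q,\qquad L_-\im P_n=\im\Psi_n,
\]
with $\ip{\im P_n}Q=0$. By \eqref{alg},
\[
2\ip{P_n}Q=-\ip{L_+\re P_n}{\Lambda Q}=-m_n.
\]
Now replace $(P,\theta)$ by $(P+P_n,\theta+\theta_n)$. Up to terms of degree $>n$, this adds $2\ip{P_n}Q=-m_n$ to $m$, and it adds
\[
-L_+\re P_n-iL_-\im P_n+\frac{\theta_n}4|y|^2Q=-\Psi_n
\]
to $\tilde\Psi$. Here the change $X_{\mathrm{new}}P_n+\theta_n\partial_bP$ in $XP$ has only terms of degree $>n$, because $P$ has no linear term. This completes the induction. For $n=2$ we have $\Psi_2=\nu^2VQ$ and $m_2=0$, so \eqref{alg} gives (i).
\end{proof}

\section{Approximate blow-up law}\label{sec:law}
From now on $P$ and $\theta$ are those of Proposition \ref{profile}, and $s_0$ is sufficiently large in terms of $N$, $\sigma$ and $K$. For $a_0\in J:=[a_*/2,2a_*]$, let $(b,\nu)$ be the integral curve of $X$ given by
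\begin{equation}\label{ODE}
b_s=\theta(b,\nu)-b^2,\qquad\nu_s=-(1-\sigma)b\nu,\qquad b(s_0)=\frac{a_0}{s_0},\qquad\nu(s_0)=\frac1{s_0}.
\end{equation}
Then $\nu>0$. We put $a:=b/\nu$ and $\lambda:=\nu^{1/(1-\sigma)}$, so that $\lambda_s=-b\lambda$. We regard $P,Z,\theta,W,\Psi,m$ as functions of $s$; in particular $P_s=XP$.

\begin{lemma}\label{law}
The solution of \eqref{ODE} exists on $[s_0,\infty)$, with $a\in J$ and $b\approx\nu\approx s^{-1}$. On this interval,
\begin{gather}
\|P-Q\|_\Sigma+s\|P_s\|_\Sigma+|\theta|+s|\theta_s|\lesssim s^{-2},\qquad|Z|+s|Z_s|\lesssim s^{-2}e^{\frac{|y|}{4N}},\label{P1}\\
|\Psi|+s|\Psi_s|\le s^{-K}(1+V)e^{-|y|/2},\qquad|m|+s|m_s|\le s^{-K},\qquad|2Z|^K|P_s|\le s^{-K-1}e^{-|y|/2}.\label{P2}
\end{gather}
\end{lemma}

\begin{proof}
As long as $a\in J$ and $\nu\le1/s_0$,
\[
(1/\nu)_s=(1-\sigma)a,\qquad a_s=\sigma\nu\bigl(a_*^2-a^2+O_K(\nu)\bigr).
\]
So $\nu$ decreases, and $a_s$ points into $J$ at both endpoints of $J$. This proves the first sentence.

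A homogeneous polynomial of degree $n$ in $(b,\nu)$ is now of size $s^{-n}$, and its derivative in $s$ is of size $s^{-n-1}$. In \eqref{P1}, the terms of degree $2$ do not depend on $K$. All other terms in \eqref{P1} and \eqref{P2} come with a spare power of $s^{-1}$, which absorbs the constants $C_K$ when $s_0$ is large. For the last bound in \eqref{P2}, use $|Z|+s|Z_s|\le C_Ks^{-2}e^{|y|/(2K+2)}$.
\end{proof}

In particular $|P|\lesssim e^{-3|y|/4}$. We now define the change of variables by
\[
t(s):=-\int_s^\infty\lambda(\tau)^2d\tau,\qquad(\mathcal T_sw)(x):=\frac1{\lambda^{N/2}}\,w\Bigl(\frac x\lambda\Bigr)e^{-i\frac b4\frac{|x|^2}{\lambda^2}+is}.
\]
The integral converges because $\lambda\lesssim s^{-1}$. The map $\mathcal T_s$ is an isometry of $L^2$ and an automorphism of $\Sigma$, with $\|\mathcal T_sw\|_\Sigma\lesssim\lambda^{-1}\|w\|_\Sigma$ and
\begin{equation}\label{ET}
\lambda^2E(\mathcal T_sw)=\Ec(w)-\frac{\nu^2}2\int V|w|^2-\frac b2D(w)+\frac{b^2}8\||y|w\|_2^2.
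\end{equation}
Consider the time-dependent Hamiltonian and its gradient,
\[
H(w):=\frac12\|w\|_{H^1}^2-\int F(w)-\frac12\int W|w|^2,\qquad H'(w)=-\Delta w+w-f(w)-Ww.
\]
By the definition of $\Psi$,
\begin{equation}\label{Peq}
iP_s=H'(P)+\Psi.
\end{equation}

\begin{lemma}\label{frame}
Let $u$ be a solution of \eqref{NLS} with values in $\Sigma$, and write $u(t(s))=\mathcal T_sw(s)$. Then $w$ is continuous in $\Sigma$ and $C^1$ in $\Sigma^*$, and
\begin{equation}\label{weq}
iw_s=H'(w),\qquad\frac d{ds}H(w)=-\frac12\int W_s|w|^2.
\end{equation}
\end{lemma}

\begin{proof}
Substituting in \eqref{NLS} and using $t_s=\lambda^2$ and $\lambda_s=-b\lambda$, we get
\[
iw_s+\Delta w-w+f(w)+\nu^2Vw+(b_s+b^2)\frac{|y|^2}4w=0
\]
in the sense of distributions. By \eqref{ODE} this is the first identity, and it shows that $w_s$ is continuous in $\Sigma^*$.

For the second identity, put $I:=\||y|w\|_2^2=\lambda^{-2}\||x|u\|_2^2$ and $D:=D(u)=D(w)-\frac b2I$. By \eqref{ET} and \eqref{virial},
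\begin{gather*}
H(w)=\lambda^2E(u)+\frac12\|u\|_2^2+\frac b2D+\frac{b^2-\theta}8I,\\
I_s=2bI+4D,\qquad D_s=4\lambda^2E(u)+2(1-\sigma)\nu^2\int V|w|^2.
\end{gather*}
Differentiate the first line, using the conservation laws and $b^2-\theta=-b_s$. The terms containing $E(u)$ or $b_s$ cancel. What remains is $(1-\sigma)b\nu^2\int V|w|^2-\frac18\theta_sI=-\frac12\int W_s|w|^2$.
\end{proof}

\section{Uniform estimates for the remainder}\label{sec:uniform}
Given $s_1>s_0$, let $u$ be the solution of \eqref{NLS} with $u(t(s_1))=\mathcal T_{s_1}P(s_1)$. Let $w$ be as in Lemma \ref{frame}, so that $w(s_1)=P(s_1)$. This section and the next two prove the following statement.

\begin{proposition}\label{stab}
Let $K$ be large in terms of $N$ and $\sigma$. For all $a_0\in J$ and $s_1>s_0$, the solution $w$ exists on $[s_0,s_1]$ and satisfies $\|w(s)-P(s)\|_\Sigma\lesssim s^{3-K}$ there.
\end{proposition}

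Let $K\ge2N+4$. We work on an interval $[s_*,s_1]\subset[s_0,s_1]$ on which $w$ exists and
\begin{equation}\label{boot}
\|w(s)-P(s)\|_\Sigma\le s^{-2N}.
\end{equation}
The number $\int PQ$ is real and close to $\|Q\|_2^2$. So we may define the $C^1$ function $\omega:=\arg\int wQ\in(-\frac\pi2,\frac\pi2)$, and $|\omega|\lesssim s^{-2N}$. Put
\[
v:=e^{-i\omega}w,\qquad\eps=\eps_1+i\eps_2:=v-P,\qquad\eta:=\|\eps\|_\Sigma+s^{2-K},
\]
with $\eps_1,\eps_2$ real. Then $\omega(s_1)=0$, $\eps(s_1)=0$, and
\begin{equation}\label{eta}
\ip{\eps_2}Q=0,\qquad\eta\lesssim s^{-2N},\qquad s^{-K}\le s^{-2}\eta.
\end{equation}
By \eqref{Peq} and \eqref{weq},
\begin{equation}\label{eeq}
i\eps_s=\omega_sv+H'(v)-iP_s=\omega_sv+H'(v)-H'(P)-\Psi.
\end{equation}
Pairings with $\Psi$ and $\Psi_s$ will always be estimated by \eqref{form}, \eqref{P2} and \eqref{eta}.

\begin{lemma}\label{phase}
We have $|\omega_s|\lesssim\eta$ and $|\ip{\eps_1}Q|\lesssim s^{-2}\eta$.
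\end{lemma}

\begin{proof}
Pair \eqref{eeq} with $Q$. The left side vanishes because $\ip{\eps_2}Q=0$. Moreover $\ip vQ\approx1$ and $|\ip{H'(v)-H'(P)-\Psi}Q|\lesssim\eta$. This gives the first bound.

By conservation of mass, $2\ip\eps P+\|\eps\|_2^2=m(s_1)-m(s)=O(s^{-K})$. The second bound follows from \eqref{eta} and $\|P-Q\|_2\lesssim s^{-2}$.
\end{proof}

\begin{lemma}[Weighted mass]\label{dB}
The function $B:=\int(1+|y|^2)|\eps|^2$ is Lipschitz in $s$, and almost everywhere
\[
|B_s|\lesssim\eta\|\eps_2\|_{H^1}+s^{-2}\eta^2.
\]
\end{lemma}

\begin{proof}
For $0<\kappa<1$ let $\chi:=(1+|y|^2)/(1+\kappa(1+|y|^2))$. Multiplication by $\chi$ is bounded on $\Sigma$. Uniformly in $\kappa$, we have $\chi\le1+|y|^2$, $|\nabla\chi|\le2|y|$ and $|\Delta\chi|\lesssim1$. Pair \eqref{eeq} with $i\chi\eps$. Real multiples of $\eps$ do not contribute, so
\[
\frac12\frac d{ds}\int\chi|\eps|^2=\int\nabla\chi\cdot(\eps_1\nabla\eps_2-\eps_2\nabla\eps_1)+\int\chi\bigl(\omega_s-|v|^{p-1}+|P|^{p-1}\bigr)\,P\cdot(i\eps)-\ip\Psi{i\chi\eps}.
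\]
The first term equals $\int\eps_1(2\nabla\chi\cdot\nabla\eps_2+\eps_2\Delta\chi)$, which is $O(\eta\|\eps_2\|_{H^1})$. The last term is $O(s^{-2}\eta^2)$.

For the middle term, $\im P=\im(Z\overline P)$ gives $|\im P|\le|Z||P|$. Hence, by \eqref{P1},
\[
|P\cdot(i\eps)|\le|P|\bigl(|\eps_2|+|Z||\eps|\bigr)\lesssim|P|e^{\frac{|y|}{4N}}\bigl(|\eps_2|+s^{-2}|\eps|\bigr).
\]
By \eqref{f1},
\[
|P|\,\bigl||v|^{p-1}-|P|^{p-1}\bigr|\lesssim|P|^{p-1}|\eps|+\mathbf 1_{p>2}|P||\eps|^{p-1}.
\]
Also $\chi e^{|y|/(4N)}(|P|+|P|^{p-1})\lesssim e^{-c|y|}$, since $|P|\lesssim e^{-3|y|/4}$. With Lemma \ref{phase}, the middle term is therefore bounded by
\[
C\int e^{-c|y|}\bigl(\eta+|\eps|+\mathbf 1_{p>2}|\eps|^{p-1}\bigr)\bigl(|\eps_2|+s^{-2}|\eps|\bigr)\lesssim\eta\bigl(\|\eps_2\|_{H^1}+s^{-2}\eta\bigr).
\]
To finish, integrate between any two times and let $\kappa\to0$.
\end{proof}

\section{Modified energy function}\label{sec:energy}
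On $[s_*,s_1]$ we define
\[
G:=H(v)-H(P)-\ip{iP_s}\eps.
\]

\begin{lemma}[Coercivity]\label{coer}
There is $A>0$, depending only on $N$ and $\sigma$, such that $S:=G+As^{-2}B$ satisfies
\[
\|\eps_2\|_{H^1}^2+s^{-2}\eta^2\lesssim S+As^{2-2K}.
\]
\end{lemma}

\begin{proof}
By \eqref{Peq},
\[
G=\frac12\|\eps\|_{H^1}^2-\int\bigl(F(P+\eps)-F(P)-f(P)\cdot\eps\bigr)-\frac12\int W|\eps|^2-\ip\Psi\eps.
\]
The last two terms are $O(s^{-2}\eta^2)$. By \eqref{f1} and \eqref{P1},
\[
|df(P)-df(Q)|\lesssim Q^{p-1}(|Z|+|Z|^4)\lesssim s^{-2}.
\]
With \eqref{f2}, this gives $|df(P+\tau\eps)-df(Q)|\lesssim s^{-2}+|\eps|^{1/N}+|\eps|^{p-1}$ for $0\le\tau\le1$. Since $\eta^{1/N}\lesssim s^{-2}$, Taylor's formula yields
\begin{equation}\label{Gexp}
G=\frac12\ip{L_+\eps_1}{\eps_1}+\frac12\ip{L_-\eps_2}{\eps_2}+O(s^{-2}\eta^2).
\end{equation}

We use \eqref{Gexp} twice. First, split $\eps_1$ into a multiple of $Q$ and a function orthogonal to $Q$. Then \eqref{pos} and Lemma \ref{phase} give $\ip{L_+\eps_1}{\eps_1}\ge-Cs^{-2}\eta^2$. As $\ip{\eps_2}Q=0$, we get
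\[
c\|\eps_2\|_{H^1}^2\le G+Cs^{-2}\eta^2.
\]
Second, $Q$ is bounded, so $\|\eps\|_{H^1}^2\le2G+CB+Cs^{-2}\eta^2$. For large $s_0$ this implies
\[
\eta^2\le8G+C(B+s^{4-2K}).
\]
Combining the last two displays, with the same constant $C$ in both, we find
\[
c\|\eps_2\|_{H^1}^2+s^{-2}\eta^2\le\bigl(1+8(C+1)s^{-2}\bigr)G+C(C+1)s^{-2}(B+s^{4-2K}).
\]
The coefficient of $G$ lies in $[1,2]$. We divide by it and take $A:=C(C+1)$.
\end{proof}

\begin{lemma}[Variation of $G$]\label{dG}
We have $|G_s|\lesssim s^{-3}\eta^2$.
\end{lemma}

\begin{proof}
Since $H(v)=H(w)$, the derivative of $H(v)$ is given by \eqref{weq}. The profile $P$ is smooth in $s$ with values in $\Sigma$, so the chain rule applies to $H(P)$. By \eqref{eeq},
\[
-\ip{\eps_s}{iP_s}=\ip{i\eps_s}{P_s}=\omega_s\ip v{P_s}+\ip{H'(v)}{P_s}.
\]
Therefore
\[
G_s=-\frac12\int W_s\bigl(|v|^2-|P|^2\bigr)+\ip{H'(v)-H'(P)}{P_s}-\ip{iP_{ss}}\eps+\omega_s\ip v{P_s}.
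\]
Let $\mathcal L:=-\Delta+1-W-df(P)$, which is symmetric, and let $R:=f(P+\eps)-f(P)-df(P)\eps$. Then $H'(v)-H'(P)=\mathcal L\eps-R$. Differentiating \eqref{Peq} gives $iP_{ss}=\mathcal LP_s-W_sP+\Psi_s$. Hence
\[
G_s=-\frac12\int W_s|\eps|^2-\ip{\Psi_s}\eps+\omega_s\Bigl(\frac{m_s}2+\ip\eps{P_s}\Bigr)-\ip R{P_s}.
\]
The first three terms are $O(s^{-3}\eta^2)$, by Lemmas \ref{law} and \ref{phase}.

For the last term we distinguish two regions. Where $|Z|\le\frac12$ we have $|P|\approx Q$. There, \eqref{f1} and \eqref{P1} give
\[
|R||P_s|\lesssim\bigl(Q^{p-2}|\eps|^2+\mathbf 1_{p>2}|\eps|^p\bigr)Q|Z_s|\lesssim s^{-3}\bigl(|\eps|^2+\mathbf 1_{p>2}|\eps|^p\bigr).
\]
Where $|Z|>\frac12$, the last bound in \eqref{P2} and the boundedness of $P$ give
\[
|R||P_s|\lesssim s^{-K-1}e^{-|y|/2}\bigl(|\eps|+|\eps|^p\bigr).
\]
Thus $|\ip R{P_s}|\lesssim s^{-3}\eta^2+s^{-K-1}\eta\lesssim s^{-3}\eta^2$.
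\end{proof}

\section{Bootstrap}\label{sec:boot}
\begin{proof}[Proof of Proposition \ref{stab}]
By Lemmas \ref{dB} and \ref{dG} and the bound $B\le\eta^2$,
\[
|S_s|\lesssim s^{-3}\eta^2+s^{-2}\eta\|\eps_2\|_{H^1}\lesssim s^{-1}\bigl(\|\eps_2\|_{H^1}^2+s^{-2}\eta^2\bigr).
\]
By Lemma \ref{coer} there is then $M>0$, depending only on $N$ and $\sigma$, such that
\[
|S_s|\le\frac Ms\bigl(S+As^{2-2K}\bigr)\qquad\text{a.e. on }[s_*,s_1].
\]
We require $K\ge\max\{2N+4,M+2\}$. Since $(s^MS)_s\ge-MAs^{M+1-2K}$ and $S(s_1)=0$,
\[
S(s)\le MAs^{-M}\int_s^\infty\tau^{M+1-2K}d\tau\le MAs^{2-2K}.
\]
Lemma \ref{coer} now gives $\eta\lesssim s^{2-K}$. Lemma \ref{phase} and $\omega(s_1)=0$ then give $|\omega|\lesssim s^{3-K}$. Consequently
\[
\|w-P\|_\Sigma\le\|\eps\|_\Sigma+|\omega|\|P\|_\Sigma\lesssim s^{3-K}\qquad\text{on }[s_*,s_1].
\]
For large $s_0$, this bound implies $\|w-P\|_\Sigma\le\frac12s^{-2N}$, which improves \eqref{boot}. By continuity and the blow-up alternative, we may take $s_*=s_0$.
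\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
Fix $K$ as in Proposition \ref{stab} and so large that
\begin{equation}\label{Kbig}
(K-4)(1-\sigma)\ge2+2k.
\end{equation}

\emph{Step 1: a blow-up solution for each $a_0\in J$.}
Put $t_0:=t(s_0)$. For integers $n>s_0$, let $u_n$ be the solution of Proposition \ref{stab} with $s_1=n$. It is radial, by uniqueness. On each interval $[t_0,T]$ with $T<0$, and for large $n$, the sequence $(u_n)$ is bounded in $L^\infty\Sigma$. By the equation it is also bounded in $W^{1,\infty}H^{-1}$.

The embedding $\Sigma\subset L^2\cap L^{p+1}$ is compact. By the Arzel\`a--Ascoli theorem, a subsequence converges in $L^2\cap L^{p+1}$, locally uniformly on $[t_0,0)$, and weakly in $\Sigma$ at each time. The limit $u$ is radial, solves \eqref{NLS}, and is locally in $L^\infty\Sigma\cap W^{1,\infty}H^{-1}$. So $u\in C([t_0,0),\Sigma)$ by Proposition \ref{CP}. Write $u(t(s))=\mathcal T_sw(s)$. Weak lower semicontinuity gives
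\begin{equation}\label{final}
\|w(s)-P(s)\|_\Sigma\lesssim s^{3-K}\qquad(s\ge s_0).
\end{equation}
In particular $w(s)\to Q$ in $\Sigma$. Hence $\|u\|_2=\|Q\|_2$ and $\lambda\|\nabla u\|_2\to\|\nabla Q\|_2$, so $u$ blows up at $t=0$.

\emph{Step 2: the energy.}
Choose such a solution for each $a_0\in J$ and call its energy $\mathcal E(a_0)$. The right side of \eqref{ET} is Lipschitz on bounded subsets of $\Sigma$, uniformly in $s$ and $a_0$. Thus \eqref{final} and \eqref{Kbig} give
\begin{equation}\label{Eapprox}
\bigl|\mathcal E(a_0)-E(\mathcal T_sP(s))\bigr|\lesssim\lambda^{-2}s^{3-K}\lesssim s^{-1}\qquad(s\ge s_0,\ a_0\in J).
\end{equation}
For fixed $s$, the number $E(\mathcal T_sP(s))$ depends continuously on $a_0$. So $\mathcal E$ is a uniform limit of continuous functions, and is continuous on $J$.

The $C^2$ functional $\Ec(\cdot)+\frac12(\|\cdot\|_2^2-\|Q\|_2^2)$ on $H^1$ vanishes at $Q$ together with its derivative. Hence $\Ec(P)=-\frac m2+O(s^{-4})=O(s^{-4})$. Also $D(P)=O(s^{-2})$, because $Q$ is real. By \eqref{ET} and the definition of $a_*$,
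\[
\lambda^2E(\mathcal T_sP)=\frac{b^2}8\||y|Q\|_2^2-\frac{\nu^2}2\int VQ^2+O(s^{-3})=\frac{\nu^2}8\||y|Q\|_2^2\bigl(a^2-a_*^2+O(s^{-1})\bigr).
\]
Together with \eqref{Eapprox}, this yields
\begin{equation}\label{Elaw}
\mathcal E(a_0)=\frac18\||y|Q\|_2^2\,\lambda(s)^{-2\sigma}\bigl(a(s)^2-a_*^2+O(s^{-1})\bigr)\qquad(s\ge s_0).
\end{equation}
Take $s=s_0$, where $a=a_0$ and $\lambda^{-2\sigma}=s_0^{2\sigma/(1-\sigma)}$. If $s_0$ is large also in terms of $E_0$, then $\mathcal E(a_*/2)<E_0<\mathcal E(2a_*)$. We fix $a_0\in J$ with $\mathcal E(a_0)=E_0$, and let $u$ be the corresponding solution.

\emph{Step 3: the rates.}
Letting $s\to\infty$ in \eqref{Elaw} shows that $a(s)\to a_*$. Regard $\lambda$, $b$, $P$ and $\gamma:=s$ as functions of $t\in[t_0,0)$. Then $\lambda\to0$ as $t\nearrow0$, and
\[
\frac d{dt}\lambda^{1+\sigma}=-(1+\sigma)\frac{b}{\lambda^{1-\sigma}}=-(1+\sigma)a\longrightarrow-(1+\sigma)a_*.
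\]
It follows that
\[
\lambda=C_1|t|^{\frac1{1+\sigma}}(1+o(1)),\qquad b=a\lambda^{1-\sigma}=C_2|t|^{\frac{1-\sigma}{1+\sigma}}(1+o(1)),\qquad\gamma^{-1}\approx\lambda^{1-\sigma}\approx|t|^{\frac{1-\sigma}{1+\sigma}}.
\]
We have $P\to Q$ in $\Sigma$ by \eqref{P1}. Finally, \eqref{final} and \eqref{Kbig} give
\[
\|u(t)-\mathcal T_sP(s)\|_\Sigma\lesssim\lambda^{-1}s^{3-K}=O_K(\lambda^{2k})=O_K(|t|^k).
\]
This proves Theorem \ref{main}.\qed

\appendix
\section{Proof of Lemma \ref{solve}}\label{sec:app}
As maps from $H^1_{\mathrm{rad}}$ to its dual, $L_\pm$ are symmetric compact perturbations of the isomorphism $1-\Delta$. The Fredholm alternative and Proposition \ref{GS} provide a real radial solution $h\in H^1$ of $Lh=g$, where $L$ is $L_+$ or $L_-$. For $L_-$ we may take $h$ orthogonal to $Q$. Since $g\in L^q$ for some $q>\max\{1,N/2\}$, elliptic regularity gives $h\in W^{2,q}_{\mathrm{loc}}$, so $h$ is continuous.

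Fix $0<\kappa<1$ and let $\phi:=e^{-\kappa|y|}$. Choose $R$ such that $pQ^{p-1}\le\frac12(1-\kappa^2)$ for $|y|\ge R$. In that region the zeroth-order coefficient of $L$ is positive, and
\[
L\phi\ge(1-\kappa^2-pQ^{p-1})\phi\ge\tfrac12(1-\kappa^2)\phi.
\]
For a large constant $\Gamma$ we thus have $L(\pm h-\Gamma\phi)\le0$ for $|y|>R$, and $|h|<\Gamma\phi$ for $|y|\le R$. Testing the differential inequality with $(\pm h-\Gamma\phi)_+$ gives $|h|\le\Gamma\phi$ everywhere. As $\kappa<1$ is arbitrary, $h\in Q\mathcal A$. The equation then shows that $\Delta h\in\mathcal Z$, so $h\in\mathcal Y$.\qed

\end{document}
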